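\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dbar}{\overline{\partial}}

\title[On the linearization theorem of Koike and Stolovitch]{On the linearization theorem of Koike and Stolovitch: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Koike and Stolovitch that an embedded product of an elliptic curve and a projective space with Diophantine normal bundle has a linearizable neighborhood. The proof estimates a single power series and quotes no linearization theorem. It applies to the product of any complex torus with any compact complex manifold.
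\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a compact complex submanifold of a complex manifold $X$. A small neighborhood of $Y$ is always diffeomorphic to a neighborhood of the zero section of the normal bundle $N_{Y/X}$, and one asks when the two are biholomorphic. If $N_{Y/X}$ is unitary flat, this is a problem of small divisors. Under Diophantine conditions it was solved by Arnol'd \cite{A} for elliptic curves in surfaces, by Ilyashenko and Pyartli \cite{IP} for products of elliptic curves, and by Gong and Stolovitch \cite{GS2} for all complex tori. Further results are in \cite{GS1,O,SW,W}. Koike and Stolovitch \cite{KSt} treated projective space bundles over elliptic curves.

The purpose of this note is to give a simpler proof of their main theorem. We work in the following setting.
\begin{itemize}
\item $C=\C^n/\Lambda$ is a compact complex torus. We put $\langle\theta,z\rangle=\operatorname{Re}\sum_k\theta_k\bar z_k$, $\Lambda^*=\{\theta\in\C^n:\langle\theta,\Lambda\rangle\subset\Z\}$ and $\widehat C=\C^n/\Lambda^*$. The Euclidean distance from $\eta\in\widehat C$ to $0$ is written $\|\eta\|$.
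\item $L_\eta\to C$ is the unitary flat line bundle whose sections are the functions on $\C^n$ with $g(z+\gamma)=e^{2\pi i\langle\eta,\gamma\rangle}g(z)$ for $\gamma\in\Lambda$.
\item $N\to C$ is a unitary flat vector bundle of rank $d$. Since $\Lambda$ is abelian, $N=L_{\xi_1}\oplus\dots\oplus L_{\xi_d}$ for some $\xi_j\in\widehat C$. For $Q\in\N^d$ we put $|Q|=\sum Q_j$ and $Q\cdot\xi=\sum Q_j\xi_j$.
\end{itemize}

\begin{definition}\label{def:dioph}
The bundle $N$ is \emph{Diophantine} if there are $c,\tau>0$ such that
\begin{equation}\label{eq:dioph}
\|Q\cdot\xi-\xi_j\|\ge c\,|Q|^{-\tau}\qquad(|Q|\ge2,\ 1\le j\le d).
\end{equation}
\end{definition}

The bundles called Diophantine or vertically Diophantine in \cite{KSt} have this property (see \S\ref{ss:dioph}).

\begin{definition}
The neighborhood of $Y$ in $X$ is \emph{fully linearizable} if the identity of $Y$ extends to a biholomorphism from a neighborhood of the zero section of $N_{Y/X}$ onto a neighborhood of $Y$ in $X$.
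\end{definition}

\begin{theorem}\label{thm:main}
Let $Z$ be a compact complex manifold, and let $\pi\colon Y=C\times Z\to C$ be the projection. Suppose that $Y$ is embedded in a complex manifold $X$ with $N_{Y/X}\cong\pi^*N$, where $N$ is Diophantine. Then the neighborhood of $Y$ in $X$ is fully linearizable.
\end{theorem}

Since $\PP^r$ is simply connected, every unitary flat bundle on $C\times\PP^r$ comes from $C$. The case $n=1$, $Z=\PP^r$ therefore gives the main theorem of Koike and Stolovitch \cite[Theorem 1.5]{KSt}. Their hypothesis that $T_X|_Y$ splits holds automatically. The case where $Z$ is a point is the theorem of \cite{GS2} for unitary flat normal bundles.

We also recover the other two theorems of their paper, \cite[Theorems 1.6 and 1.7]{KSt}. Neither is needed for Theorem \ref{thm:main}.

\begin{theorem}\label{thm:bundle}
Let $C$ be an elliptic curve, $E\to C$ a holomorphic vector bundle of rank $r+1$, and $\pi\colon Y=\PP(E)\to C$ its projectivization. Suppose that $Y$ is embedded in $X$ with $N_{Y/X}\cong\pi^*N$, where $N$ is Diophantine. Let $P\colon N\to C$ be the projection, and assume:
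\begin{description}
\item[(Condition $*$)] Every holomorphic vector bundle $F$ on a neighborhood of the zero section $C\subset N$ with $F|_C\cong E$ is isomorphic to $P^*E$ near $C$.
\end{description}
Then the neighborhood of $Y$ in $X$ is fully linearizable.
\end{theorem}

\begin{theorem}\label{thm:trivial}
Let $N$ be a Diophantine bundle over a complex torus $C$, and let $\cE$ be a holomorphic vector bundle on a neighborhood $M$ of the zero section $C\subset N$. If $\cE|_C$ is holomorphically trivial, then so is $\cE$ near $C$.
\end{theorem}

The proof of the main theorem in \cite{KSt} rests on three convergence results. Higher codimensional Ueda theory \cite{K} fibers a neighborhood of $Y$ by projective spaces. The base of this fibration is linearized by the theorem of \cite{GS2}, which is proved by a Newton scheme. The fibration is then lifted to a vector bundle and trivialized by a second Newton scheme.

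We do not construct the fibration. We expand the required map $N_{Y/X}\to X$ in powers $v^Q$ of the fiber coordinates, using arbitrary charts of $X$. Each coefficient solves a \v Cech equation on one fixed covering of $Y$. Parseval's identity along $C$ bounds the solution at the cost of one small divisor, with $Z$ as a mere parameter (\S\ref{ss:cech}). A count of leaves in a tree shows that the products of these divisors grow at most exponentially (\S\ref{ss:trees}), so the series converges (\S\ref{sec:main}). Beyond elementary complex analysis and \v Cech theory, the proof uses only the K\"unneth formula and the vanishing of the cohomology of $L_\eta$ for $\eta\ne0$.

The ingredients have well-known sources. Power series solutions of gluing equations go back to Kodaira and Spencer \cite{KS}, and Ueda \cite{U} combined them with Siegel's method \cite{S}. The closest earlier argument is the majorant method of Gong and Stolovitch \cite[Theorem 1.4 and \S4]{GS1}. It treats the same gluing equation, in adapted charts, under a growth hypothesis on the \v Cech solution operators attached to the symmetric powers of $N_{Y/X}^*$. We keep the monomials $v^Q$ separate, which lets us prove the necessary growth bound in every codimension. Lemma \ref{lem:cech} is a variant of Ueda's lemma \cite[Lemma 4]{U}, and the approach to such estimates through $\dbar$ is that of Hashimoto and Koike \cite{HK} and Ogawa \cite{O}. Lemma \ref{lem:trees} is a form of the Siegel--Brjuno counting lemma \cite{S,B,P}; see \cite{Ca} for a version with trees. That cohomology vanishing gives the splitting and uniqueness is also noted by Wu \cite{W}. Our contribution is to show that these two lemmas, both proved below, replace all three steps of \cite{KSt}.

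\section{Some basic estimates}

\subsection{On the Diophantine condition}\label{ss:dioph}
Apply \eqref{eq:dioph} to $Q+(1,0,\dots,0)$ and $j=1$. After decreasing $c$, we may then assume that $c\le1$ and
\begin{equation}\label{eq:dioph0}
\|Q\cdot\xi\|\ge c\,|Q|^{-\tau}\qquad(|Q|\ge1).
\end{equation}
We put $\xi_0=0$, so that \eqref{eq:dioph} also holds for $j=0$. The small divisors are
\[
\ve(Q)=\min_{0\le j\le d}\|Q\cdot\xi-\xi_j\|>0\qquad(|Q|\ge2).
\]

Let us compare Definition \ref{def:dioph} with \cite[Definitions 1.1 and 4.3]{KSt}. There $\Lambda$ is generated by $\Z^n$ and vectors $\gamma_1,\dots,\gamma_n$. The $j$-th summand of $N$ has multiplier $1$ along $\Z^n$ and a multiplier $\mu_{\ell,j}$ of modulus one along $\gamma_\ell$. With $\lambda_{\ell,k}=e^{2\pi i\gamma_{\ell,k}}$, the hypotheses include a bound
\[
\max_\ell|\lambda_\ell^{I}\mu_\ell^Q-\mu_{\ell,j}|>D\,(|I|+|Q|)^{-\tau}\qquad(I\in\Z^n,\ |Q|\ge2,\ 1\le j\le d).
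\]
Since $\mu_{\ell,j}=e^{2\pi i\langle\xi_j,\gamma_\ell\rangle}$, the left side for $I=0$ is $O(\|Q\cdot\xi-\xi_j\|)$, and \eqref{eq:dioph} follows. The same is true for multipliers of arbitrary modulus, with a suitable $I=O(|Q|)$ in place of $0$. Indeed, the map $(\C^*)^n\to\widehat C$ from multipliers to line bundles is a covering homomorphism with kernel $\{(\lambda_\ell^I)_\ell:I\in\Z^n\}$.

\subsection{On the \v Cech equation}\label{ss:cech}
Fix a finite open covering $\{U_\alpha\}$ of $Y=C\times Z$. For a holomorphic cochain $u$ with values in a Hermitian vector bundle, let $|u|_\infty$ be the largest of the sup norms of its components. We write $(\delta u)_{\alpha\beta}=u_\alpha-u_\beta$, and $\boxtimes$ denotes the tensor product of pull-backs from $C$ and $Z$.

\begin{lemma}\label{lem:cech}
Let $W$ be a Hermitian holomorphic vector bundle on $Z$. There is a constant $K$ such that, for every $\eta\neq0$, every bounded $1$-cocycle $R$ with values in $L_\eta\boxtimes W$ equals $\delta u$ for a unique $0$-cochain $u$, and
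\[
|u|_\infty\le K\,\|\eta\|^{-1}\,|R|_\infty .
\]
\end{lemma}

\begin{proof}
For $\eta\ne0$ all cohomology groups of $L_\eta$ vanish \cite[\S3.5]{BL}. By the K\"unneth formula, so do those of $L_\eta\boxtimes W$. The first \v Cech group of any covering injects into $H^1$, so $u$ exists and is unique.

In the estimates below, $\lesssim$ hides constants independent of $\eta$ and $R$. Give $Y$ a product metric, fix a partition of unity $\{\rho_\alpha\}$ subordinate to $\{U_\alpha\}$, and consider the smooth global section $g=\sum_\beta\rho_\beta u_\beta$. On $U_\alpha$ we have $g-u_\alpha=\sum_\beta\rho_\beta R_{\beta\alpha}$. Hence, pointwise,
\begin{equation}\label{eq:g}
|g-u_\alpha|\le|R|_\infty,\qquad|\dbar g|\lesssim|R|_\infty .
\end{equation}
On a slice $C\times\{\zeta\}$, the section $g$ is a Fourier series $\sum_{\theta\in\eta+\Lambda^*}g_\theta\,e^{2\pi i\langle\theta,z\rangle}$ with $g_\theta\in W_\zeta$. The operator $\partial/\partial\bar z_k$ multiplies $g_\theta$ by $\pi i\theta_k$, and $|\theta|\ge\|\eta\|$. Parseval's identity and integration over $Z$ give
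\[
\|\eta\|\,\|g\|_{L^2(Y)}\lesssim\|\dbar g\|_{L^2(Y)}\lesssim|R|_\infty .
\]
On a coordinate ball, every $L_\eta$ has a holomorphic frame of norm one. So the mean value inequality gives $\sup_{\operatorname{supp}\rho_\alpha}|u_\alpha|\lesssim\|u_\alpha\|_{L^2(U_\alpha)}$, uniformly in $\eta$. Using the first inequality of \eqref{eq:g} twice, we obtain
\[
|u|_\infty\le\sup_Y|g|+|R|_\infty
\lesssim\max_\alpha\|u_\alpha\|_{L^2(U_\alpha)}+|R|_\infty
\lesssim\|g\|_{L^2(Y)}+|R|_\infty .
\]
As $\|\eta\|$ is bounded on $\widehat C$, the lemma follows.
\end{proof}

\subsection{On products of small divisors}\label{ss:trees}
By a \emph{tree} we mean a finite rooted plane tree whose leaves carry labels in $\{1,\dots,d\}$ and whose other vertices, called \emph{nodes}, have at least two children each. A single leaf is a tree. For a vertex $\nu$, let $Q(\nu)\in\N^d$ count, label by label, the leaves of the subtree rooted at $\nu$. The \emph{type} of the tree is the value of $Q$ at the root.

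A tree with $m$ leaves has fewer than $m$ nodes and fewer than $2m$ edges. Its shape is determined by the sequence of fewer than $4m$ up and down steps in a walk around it. So there are at most $(16d)^m$ trees with $m$ leaves.

\begin{lemma}\label{lem:trees}
If $N$ is Diophantine, there is a constant $A$ such that every tree with $m$ leaves satisfies $\prod_{\nu\ \mathrm{node}}\ve(Q(\nu))^{-1}\le A^m$.
\end{lemma}

\begin{proof}
Fix $s>0$ and $j\in\{0,\dots,d\}$. Mark the nodes $\nu$ with $\|Q(\nu)\cdot\xi-\xi_j\|<\frac c2s^{-\tau}$. By \eqref{eq:dioph}, a marked node has more than $s$ leaves below it. If a marked node $\nu'$ lies strictly below a marked node $\nu$, then $Q'=Q(\nu)-Q(\nu')$ is a nonzero element of $\N^d$ with $\|Q'\cdot\xi\|<cs^{-\tau}$. By \eqref{eq:dioph0}, more than $s$ leaves lie below $\nu$ but not below $\nu'$.

Join each marked node to its nearest marked ancestor, if it has one. This makes the marked nodes into a forest. Likewise, assign each leaf of the tree to its nearest marked ancestor, if it has one. We have just seen that a marked node with at most one child in the forest receives more than $s$ leaves, so there are fewer than $m/s$ such nodes. In any forest, the vertices with two or more children are no more numerous than those with none. Hence fewer than $2m/s$ nodes are marked.

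Letting $j$ vary, we find that fewer than $2(d+1)m/s$ nodes have $\ve(Q(\nu))<\frac c2s^{-\tau}$. Take $s=2(d+1)m/k$. Then the $k$-th largest of the numbers $\ve(Q(\nu))^{-1}$ is at most $\frac2c\,(2(d+1)m/k)^\tau$. This bound exceeds $1$ for $k\le m$, and $m^m\le e^m\,m!$. So the product is at most
\[
\prod_{k=1}^m\frac2c\Bigl(\frac{2(d+1)m}{k}\Bigr)^{\tau}\le\Bigl(\frac2c\,\bigl(2e(d+1)\bigr)^\tau\Bigr)^m.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $Y=C\times Z$, identified with the zero section of $\pi^*N$, and let $N$ be Diophantine. The construction does not use that $Y\to X$ is an embedding, so we state it for maps.

\begin{proposition}\label{prop:ext}
Let $\iota\colon Y\to X$ be a holomorphic map to a complex manifold. Suppose that
\begin{equation}\label{eq:split}
\iota^*T_X\cong\bigoplus_{j=0}^dL_{\xi_j}\boxtimes W_j
\end{equation}
for some holomorphic vector bundles $W_j$ on $Z$. Let $\sigma\colon\pi^*N\to\iota^*T_X$ be a holomorphic bundle map. Then $\iota$ extends to a holomorphic map $\Phi$ from a neighborhood of $Y$ in $\pi^*N$ to $X$ whose derivative in the fiber directions along $Y$ is $\sigma$. The germ of $\Phi$ along $Y$ is unique.
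\end{proposition}

We prove the proposition in \S\ref{ss:formal} and \S\ref{ss:conv}.

\subsection{Construction of the formal map}\label{ss:formal}
Cover $Y$ by finitely many coordinate balls $U_\alpha$ such that $\iota(\overline{U_\alpha})$ lies in the domain of a chart $x_\alpha$ of $X$. Put $f_{\alpha\beta}=x_\alpha\circ x_\beta^{-1}$. Over $U_\alpha$, choose flat unitary fiber coordinates $v_\alpha=(v_{\alpha,1},\dots,v_{\alpha,d})$ on the summands of $\pi^*N$. Then $v_\alpha^Q$ is a holomorphic frame of $\pi^*L_{-Q\cdot\xi}$ of norm one.

We look for $\phi_\alpha=x_\alpha\circ\Phi$ as a series $\sum_{Q\in\N^d}\phi_{\alpha,Q}$, where $\phi_{\alpha,Q}$ is $v_\alpha^Q$ times a holomorphic map $U_\alpha\to\C^{\dim X}$. The transitions between the $v_\alpha$ are diagonal, so the multidegree $Q$ of a term does not depend on $\alpha$. Through $dx_\alpha$, we regard $\phi_{\alpha,Q}$ as a section over $U_\alpha$ of
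\[
G_Q=\iota^*T_X\otimes\pi^*L_{-Q\cdot\xi}\cong\bigoplus_{j=0}^dL_{\xi_j-Q\cdot\xi}\boxtimes W_j .
\]
We fix Hermitian metrics on the $W_j$, and give $\iota^*T_X$ and $G_Q$ the direct sum metrics.

The constant term is $\phi_{\alpha,0}=x_\alpha\circ\iota$, and the terms with $|Q|=1$ are prescribed by $\sigma$. Thus the gluing equation
\begin{equation}\label{eq:glue}
\phi_\alpha=f_{\alpha\beta}(\phi_\beta)\qquad\text{over }U_\alpha\cap U_\beta
\end{equation}
holds in degrees $0$ and $1$. By Taylor's formula, its part of multidegree $Q$, for $|Q|\ge2$, is
\begin{equation}\label{eq:rec}
\phi_{\alpha,Q}-Df_{\alpha\beta}\,\phi_{\beta,Q}=R_{\alpha\beta,Q}:=
\sum_{k\ge2}\ \sum_{Q^1+\dots+Q^k=Q}\frac{D^kf_{\alpha\beta}}{k!}(\phi_{\beta,Q^1},\dots,\phi_{\beta,Q^k}).
\end{equation}
Here and below the $Q^i\in\N^d$ are nonzero, and the derivatives are taken at $\phi_{\beta,0}$. The left side is the coboundary of the $G_Q$-valued cochain $\phi_Q=\{\phi_{\alpha,Q}\}$, written in the chart $x_\alpha$. The right side involves only terms of degree less than $|Q|$.

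Let $m\ge2$, and suppose that bounded terms of degree less than $m$ have been found, solving \eqref{eq:glue} in those degrees. Let $\psi_\alpha$ be their sum, and put $R_{\alpha\beta}=\sum_{|Q|=m}R_{\alpha\beta,Q}$. Modulo terms of degree greater than $m$, we have $f_{\alpha\beta}(\psi_\beta)\equiv\psi_\alpha+R_{\alpha\beta}$. Since $f_{\alpha\gamma}=f_{\alpha\beta}\circ f_{\beta\gamma}$, it follows that
\[
\psi_\alpha+R_{\alpha\gamma}\equiv f_{\alpha\beta}(\psi_\beta+R_{\beta\gamma})\equiv\psi_\alpha+R_{\alpha\beta}+Df_{\alpha\beta}\,R_{\beta\gamma}.
\]
So for each $Q$ with $|Q|=m$, the cochain $R_Q=\{R_{\alpha\beta,Q}\}$ is a $G_Q$-valued cocycle. It is bounded, because $f_{\alpha\beta}$ is holomorphic near the compact set $x_\beta(\iota(\overline{U_\alpha}\cap\overline{U_\beta}))$. Apply Lemma \ref{lem:cech} to each summand of $G_Q$. We get a unique solution $\phi_Q$ of \eqref{eq:rec}, and
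\begin{equation}\label{eq:step}
|\phi_Q|_\infty\le K'\,\ve(Q)^{-1}|R_Q|_\infty
\end{equation}
with $K'$ independent of $Q$. By induction, \eqref{eq:glue} has exactly one formal solution with the given terms of degree $0$ and $1$. This proves the uniqueness of $\Phi$.

\subsection{Convergence}\label{ss:conv}
Put $a_Q=|\phi_Q|_\infty$. By Cauchy's inequalities near the same compact sets, the multilinear maps $D^kf_{\alpha\beta}/k!$ in \eqref{eq:rec} have norms at most $B_0^k$ for some constant $B_0$. On $\overline{U_\alpha}$, the metric of $\iota^*T_X$ is comparable with the Euclidean metric of the chart $x_\alpha$, and $v_\alpha^Q$ has norm one. So \eqref{eq:rec} and \eqref{eq:step} give a constant $B\ge1$ such that $a_Q\le B$ for $|Q|=1$ and
\[
a_Q\le\frac1{\ve(Q)}\sum_{k\ge2}B^k\sum_{Q^1+\dots+Q^k=Q}a_{Q^1}\cdots a_{Q^k}\qquad(|Q|\ge2).
\]
For $|Q|\ge2$, a tree of type $Q$ is a root joined by $k\ge2$ edges to an ordered list of trees whose types add up to $Q$. Induction on $|Q|$, followed by Lemma \ref{lem:trees} and the count of trees, therefore yields
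\[
a_Q\le\sum_{\cT\text{ of type }Q}B^{\#\text{leaves}+\#\text{edges}}\prod_{\nu\text{ node of }\cT}\frac1{\ve(Q(\nu))}\le(16\,d\,AB^3)^{|Q|}.
\]
Hence each $\phi_\alpha$ converges for small $|v_\alpha|$, and tends to $x_\alpha\circ\iota$ uniformly on $U_\alpha$ as $v_\alpha\to0$. On a small enough tube around $Y$, then, $\phi_\alpha$ takes values in the range of $x_\alpha$, and both sides of \eqref{eq:glue} are defined. They are equal, since they have the same Taylor series on each fiber. The maps $x_\alpha^{-1}\circ\phi_\alpha$ glue to the required map $\Phi$. This proves Proposition \ref{prop:ext}.\qed

\subsection{Proof of Theorem \ref{thm:main}}
We have $T_Y=L_0\boxtimes W_0$ with $W_0=\cO_Z^{\oplus n}\oplus T_Z$. The extension class of
\[
0\to T_Y\to T_X|_Y\to\pi^*N\to0
\]
lies in $\bigoplus_{j=1}^dH^1(Y,L_{-\xi_j}\boxtimes W_0)$. This group vanishes by the K\"unneth formula, because $\xi_1,\dots,\xi_d$ are nonzero by \eqref{eq:dioph0}. Choose a splitting $\sigma\colon\pi^*N\to T_X|_Y$. The inclusion $\iota\colon Y\to X$ then satisfies \eqref{eq:split}, with $W_j=\cO_Z$ for $j\ge1$.

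The map $\Phi$ of Proposition \ref{prop:ext} is the identity on $Y$. Its differential along $Y$ is the isomorphism $(d\iota,\sigma)\colon T_Y\oplus\pi^*N\to T_X|_Y$. A local biholomorphism that is injective on a compact set is injective near that set. So $\Phi$ maps a neighborhood of the zero section biholomorphically onto a neighborhood of $Y$ in $X$.\qed

\section{Proofs of Theorems \ref{thm:bundle} and \ref{thm:trivial}}

\subsection{Proof of Theorem \ref{thm:bundle}}
Here we follow the plan of \cite[\S3]{KSt}: collapse the fibers of $\pi$, linearize the quotient, and lift the fibration to a vector bundle. We obtain the quotient as an open subset of the Douady space $\mathcal D$ of compact complex subspaces of $X$ \cite{D}. Two classical facts are used.
\begin{itemize}
\item[(a)] If $S\subset X$ is a compact submanifold with $H^1(S,N_{S/X})=0$, then $\mathcal D$ is smooth at $[S]$, and infinitesimal displacement identifies its tangent space with $H^0(S,N_{S/X})$ \cite{Ko,D}.
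\item[(b)] A proper holomorphic submersion is trivial near any fiber $S$ with $H^1(S,T_S)=0$, for example $S\cong\PP^r$ \cite{FN,MK}.
\end{itemize}

The normal bundle in $X$ of a fiber $Y_p=\pi^{-1}(p)\cong\PP^r$ is an extension of $\cO^{\oplus d}$ by $\cO$. As $H^1(\PP^r,\cO)=0$, it is trivial and (a) applies. The holomorphic map $p\mapsto[Y_p]$ is injective, and its differential is the inclusion $H^0(N_{Y_p/Y})\to H^0(N_{Y_p/X})$. So it embeds $C$ in a smooth open subset $M$ of $\mathcal D$. Let $q\colon V\to M$ be the universal family, where $V\subset M\times X$. It is proper and flat, and $q^{-1}(C)=Y$. After shrinking $M$ it is a submersion, and by (b) a holomorphic $\PP^r$-bundle.

The projection $V\to X$ is the identity on $Y$. On the normal spaces to $Y_p$ at a point $y$, its differential is the evaluation map $H^0(N_{Y_p/X})\to N_{Y_p/X,y}$. This is bijective, since the bundle is trivial. So, after shrinking $M$ again, we may identify $V$ with a neighborhood of $Y$ in $X$. Then $\pi^*N_{C/M}\cong N_{Y/X}\cong\pi^*N$, and taking direct images gives $N_{C/M}\cong N$. By Theorem \ref{thm:main} with $Z$ a point, we may assume that $M=\{v\in N:|v|<t\}$ for some $t>0$.

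The function $|v|^2$ is plurisubharmonic, so the part of $M$ over $C\setminus\{p\}$ is Stein for each $p$. Two such sets cover $M$, whence $H^2(M,\cO)=0$. Also $H^3(M,\Z)=H^3(C,\Z)=0$. By the exponential sequence, $H^2(M,\cO^*)=0$. The obstruction to lifting a projective bundle to a vector bundle lies in this group, so $V\cong\PP(F)$ for a holomorphic vector bundle $F$ on $M$.

Since $\PP(F|_C)\cong\PP(E)$ over $C$, we have $F|_C\otimes H\cong E$ for a line bundle $H$ on $C$. Condition $*$ gives $F\otimes P^*H\cong P^*E$ after shrinking $M$. Thus $V$ is isomorphic over $M$ to $\PP(P^*E)=M\times_CY$, which is a neighborhood of the zero section in $\pi^*N$. This isomorphism restricts to an automorphism $g$ of $Y$ over $C$. Composing it with $\mathrm{id}\times g^{-1}$ makes it the identity on $Y$.\qed

\subsection{Proof of Theorem \ref{thm:trivial}}
Let $X$ be the total space of $\cE$, with projection $q\colon X\to M$. Let $\iota\colon C\to X$ be a holomorphic section of $\cE|_C$. The exact sequence
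\[
0\to\cE|_C\to\iota^*T_X\xrightarrow{\ dq\ }T_M|_C=T_C\oplus N\to0
\]
is split over $T_C$ by $d\iota$. It is split over $N$ by some $\sigma$, because $\cE|_C$ is trivial and $H^1(C,N^*)=0$. Hence $\iota^*T_X$ and $T_M|_C$ both have the form \eqref{eq:split}, with $Z$ a point.

Proposition \ref{prop:ext} extends $\iota$ to a map $\Phi$ with fiber derivative $\sigma$. The maps $q\circ\Phi$ and $\mathrm{id}_M$ agree to first order along $C$, so they agree near $C$ by the uniqueness statement. Thus $\Phi$ is a section of $\cE$ extending $\iota$. Extending in this way each member of a frame of $\cE|_C$, we obtain a frame of $\cE$ near $C$.\qed

\begin{thebibliography}{GS2}

\bibitem[A]{A} V. I. Arnol'd, Bifurcations of invariant manifolds of differential equations, and normal forms of neighborhoods of elliptic curves, Funkcional. Anal. i Prilo\v zen. {\bf 10} (1976), no.~4, 1--12.

\bibitem[BL]{BL} C. Birkenhake, H. Lange, Complex Abelian Varieties, 2nd ed., Springer (2004).

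\bibitem[B]{B} A. D. Brjuno, Analytic form of differential equations, Trans. Moscow Math. Soc. {\bf 25} (1971), 131--288; {\bf 26} (1972), 199--239.

\bibitem[Ca]{Ca} T. Carletti, The Lagrange inversion formula on non-Archimedean fields. Non-analytical form of differential and finite difference equations, arXiv:math/0110135.

\bibitem[D]{D} A. Douady, Le probl\`eme des modules pour les sous-espaces analytiques compacts d'un espace analytique donn\'e, Ann. Inst. Fourier {\bf 16} (1966), 1--95.

\bibitem[FN]{FN} A. Fr\"olicher, A. Nijenhuis, A theorem on stability of complex structures, Proc. Nat. Acad. Sci. U.S.A. {\bf 43} (1957), 239--241.

\bibitem[GS1]{GS1} X. Gong, L. Stolovitch, Equivalence of neighborhoods of embedded compact complex manifolds and higher codimension foliations, Arnold Math. J. {\bf 8} (2022), 61--145.

\bibitem[GS2]{GS2} X. Gong, L. Stolovitch, On neighborhoods of embedded complex tori, Math. Ann. (2024), doi:10.1007/s00208-024-02975-w.

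\bibitem[HK]{HK} Y. Hashimoto, T. Koike, Ueda's lemma via uniform H\"ormander estimates for flat line bundles, arXiv:2212.01360.

\bibitem[IP]{IP} Yu. S. Ilyashenko, A. S. Pyartli, Neighborhoods of zero type imbeddings of complex tori, Trudy Sem. Petrovsk. {\bf 5} (1979), 85--95.

\bibitem[Ko]{Ko} K. Kodaira, A theorem of completeness of characteristic systems for analytic families of compact submanifolds of complex manifolds, Ann. of Math. {\bf 75} (1962), 146--162.

\bibitem[KS]{KS} K. Kodaira, D. C. Spencer, A theorem of completeness for complex analytic fibre spaces, Acta Math. {\bf 100} (1958), 281--294.

\bibitem[K]{K} T. Koike, Higher codimensional Ueda theory for a compact submanifold with unitary flat normal bundle, Nagoya Math. J. {\bf 238} (2020), 104--136.

\bibitem[KSt]{KSt} T. Koike, L. Stolovitch, On neighborhoods of projective space bundles over elliptic curves, arXiv:2501.11497.

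\bibitem[MK]{MK} J. Morrow, K. Kodaira, Complex Manifolds, Holt, Rinehart and Winston (1971).

\bibitem[O]{O} S. Ogawa, On holomorphic tubular neighborhoods of compact Riemann surfaces, arXiv:2402.07050.

\bibitem[P]{P} J. P\"oschel, On invariant manifolds of complex analytic mappings near fixed points, Exposition. Math. {\bf 4} (1986), 97--109.

\bibitem[S]{S} C. L. Siegel, Iteration of analytic functions, Ann. of Math. {\bf 43} (1942), 607--612.

\bibitem[SW]{SW} L. Stolovitch, X. Wu, On neighborhoods of embedded toroidal and Hopf manifolds and their foliations, arXiv:2510.26454.

\bibitem[U]{U} T. Ueda, On the neighborhood of a compact complex curve with topologically trivial normal bundle, J. Math. Kyoto Univ. {\bf 22} (1982/83), 583--607.

\bibitem[W]{W} X. Wu, Linearisation problem under finite \'etale cover, arXiv:2606.03039.

\end{thebibliography}
\end{document}
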